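\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}

\newcommand{\acc}{\mathsf{ACC}^0}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\maj}{\mathsf{MAJORITY}}
\newcommand{\Z}{\mathbb{Z}}

\title{Degree Lower Bounds for Torus Polynomials by Counting Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A torus polynomial approximates a Boolean function \(f\) if, modulo one, it stays close to \(f/2\) on the Boolean cube.
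  Bhrushundi, Hosseini, Lovett and Rao (ITCS 2019) proposed this model as a tool for separating \(\maj\) from \(\acc\).
  Krishan and Vishwanathan (ITCS 2026) showed that symmetric torus polynomials need degree \(\Omega(\sqrt{n/\log n})\) to approximate even \(\AND\) within error \(\frac{1}{20n}\).
  Their proof uses linear programming duality, a lattice basis, a determinant estimate and the Bombieri--Vaaler theorem.

  We prove their theorem in two paragraphs, with explicit constants and with none of these tools.
  An approximation of degree \(d\) forces every subset of \(\{0, \ldots, n\}\) to be determined by its first \(d+1\) power sums, and counting the possible power sums gives the bound.
  The same argument has two further uses:
  \begin{itemize}
    \item With Chebyshev's inequality added, it gives the same lower bound at the much larger error \(\frac{1}{20\sqrt{n}}\). The exponent of \(n\) in this error is optimal.
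    \item With multisets in place of sets, it gives their error-degree trade-off for \(\maj\).
  \end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Few lower bounds are known for circuits that can count modulo a composite number.
The standard class here is \(\acc\), defined by circuits of constant depth and polynomial size over \(\AND\), \(\mathsf{NOT}\) and \(\mathsf{MOD}_m\) gates, for a fixed \(m\).
The standard test function is \(\maj_n\), which equals \(1\) on the inputs of Hamming weight at least \(n/2\).
A conjecture of Barrington~\cite{Bar89} says that it lies outside \(\acc\).

Bhrushundi, Hosseini, Lovett and Rao~\cite{BHLR19} brought the polynomial method to this question through the following notion.

\begin{definition}[Torus Polynomial Approximation~\cite{BHLR19}]
  Let \(f : \{0,1\}^n \to \{0,1\}\) and \(0 \leq \varepsilon < \frac14\).
  A multilinear \(P \in \mathbb{R}[X_1, \ldots, X_n]\) is a torus polynomial that \(\varepsilon\)-approximates \(f\) if \(P(a)\) is within \(\varepsilon\) of \(\Z + \frac{f(a)}{2}\) for every \(a \in \{0,1\}^n\).
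  It is \emph{symmetric} if permuting the variables leaves it unchanged.
\end{definition}

They showed that polylogarithmic degree suffices to approximate any function in \(\acc\) within inverse-polynomial error.
Strong degree lower bounds in this model would therefore give circuit lower bounds.
So far, such bounds are available only for symmetric polynomials.

\subsection{Previous Work}

The first symmetric lower bound was \(\Omega(\sqrt{n/\log n})\) for \(\maj_n\) at error \(\frac{1}{20n}\)~\cite[Corollary 3.3]{BHLR19}.
Its proof builds approximations for all symmetric functions out of one for \(\maj\), rounds their coefficients, and counts.
This needs an approximation for the indicator of each Hamming layer, and \(\AND\) is the indicator of the top layer only.

Krishan and Vishwanathan~\cite{KV26} proved that the top layer is already hard.
Their result, which is Theorem 7 in the conference version, is the subject of this paper.

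\begin{theorem}[Theorem 1.4 of~\cite{KV26}]
  \label{thm:kv}
  At error \(\frac{1}{20n}\), approximating \(\AND_n\) by a symmetric torus polynomial takes degree \(\Omega\bigl(\sqrt{n/\log n}\bigr)\).
\end{theorem}

Their proof first uses a family of dual linear programs to reduce the theorem to finding a short vector in a certain integer lattice.
It then writes down a basis of binomial coefficients for the lattice, bounds the Gram determinant of this basis, and applies the theorem of Bombieri and Vaaler~\cite{BV83}.
Finally, it translates the resulting vector so that its last non-zero entry sits at weight \(n\).
The same paper proves an error-degree trade-off for \(\maj\), using the determinant bound and Minkowski's theorem.
It also proves an \(\Omega(\log(1/\varepsilon))\) bound for \(\AND\) without assuming symmetry.

Krishan and Sarma~\cite{KS26} used Theorem~\ref{thm:kv} as a black box to obtain size lower bounds for symmetric \(\mathsf{CC}^0\) circuits.
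Osaki and Mori~\cite{OM26} showed that, without symmetry, degree \(O(\log(n/\varepsilon))\) suffices for \(\AND_n\).
We know of no proof of Theorem~\ref{thm:kv} other than the original one.

\subsection{Our Results}

Our main contribution is a short proof of Theorem~\ref{thm:kv} that relies on no outside result.
It gives the following form of the theorem, which holds for every \(n \geq 1\) and includes the error \(\frac{1}{20n}\).

\begin{restatable}{theorem}{mainthm}
  \label{thm:main}
  Let \(\varepsilon < \frac{1}{2(n+1)}\).
  If a symmetric torus polynomial of degree \(d\) \(\varepsilon\)-approximates \(\AND_n\), then
  \[
    d \geq \sqrt{\frac{n+1}{\log(n+2)}} - 1.
  \]
\end{restatable}

With one more step, the proof tolerates a much larger error.
To our knowledge, this strengthening is new.

\begin{restatable}{theorem}{largethm}
  \label{thm:large}
  If a symmetric torus polynomial of degree \(d\) \(\frac{1}{20\sqrt{n}}\)-approximates \(\AND_n\), then
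  \[
    d \geq \sqrt{\frac{n}{2\log(n+2)}} - 1.
  \]
\end{restatable}

We also give direct proofs of the other two lower bounds of~\cite{KV26} mentioned above, in Theorems~\ref{thm:asym} and~\ref{thm:tradeoff}.
We do not address the program proposed in~\cite{KV26} for asymmetric approximations of \(\maj\).

\subsubsection*{Our Method}

If two sets of integers have the same power sums up to order \(d\), then every polynomial of degree at most \(d\) has the same sum over both.
On the other hand, a suitable translate of an approximation to \(\AND_n\) tells any two subsets of \(\{0, \ldots, n\}\) apart.
So all \(2^{n+1}\) subsets have different lists of power sums, while only \(n^{O(d^2)}\) lists are available.

The individual ideas have earlier sources.
Applying the pigeonhole principle to power sums is classical in the Prouhet--Tarry--Escott problem, see Wright~\cite{Wri35}, and is an instance of the elementary proof of Siegel's lemma.
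It is also how one obtains polynomials with coefficients in \(\{-1,0,1\}\) and a zero of order \(\Omega(\sqrt{n/\log n})\) at \(1\); see Borwein, Erd\'elyi and K\'os~\cite{BEK99}, and the earlier counting argument of Bloch and P\'olya~\cite{BP32}.
The parity obstruction and the translation both appear in~\cite[Lemmas 5.2 and 5.7]{KV26}.
A comparison of \(2^n\) with \(n^{O(d^2)}\), for rounded polynomials, appears in~\cite[Lemma 3.1]{BHLR19}.

Our observation is that the classical count replaces the whole lattice argument of~\cite{KV26}: the basis, the determinant estimate and the geometry of numbers.
What remains can be checked directly on the approximating polynomial, so the linear programs are not needed either.

\subsubsection*{Organization}

Section~\ref{sec:prelims} fixes notation.
Section~\ref{sec:lb} treats general torus polynomials as a warm-up, and is not used later.
Section~\ref{sec:symlb} opens with the complete proof of Theorem~\ref{thm:main}, and its two subsections contain the extensions.

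\section{Preliminaries}
\label{sec:prelims}

Logarithms are to base \(2\), and \(0^0 = 1\).
We write \([n]^* = \{0, \ldots, n\}\), \(\abs{a}\) for the Hamming weight of a Boolean point \(a\), and \(1_A\) for the indicator function of a set \(A\).
A \emph{half-integer} is an element of \(\Z + \frac12\).

Let \(P\) be a symmetric multilinear polynomial of degree \(d\), and let \(c_j\) be the common coefficient of its monomials of degree \(j\).
Then \(P(a) = p(\abs{a})\) at every Boolean point \(a\), where
\[
  p(t) = \sum_{j=0}^d c_j \binom{t}{j}
\]
is a real polynomial of degree at most \(d\).
We call \(p\) the \emph{univariate form} of \(P\).

\section{Lower Bounds for \textsf{AND}}
\label{sec:lb}

The basic obstruction is a signed sum of values of the polynomial that equals \(0\), yet is forced to be near a half-integer.
Its simplest instance is~\cite[Theorem 1.3]{KV26}.
The sum below is the one used there.
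We only verify it directly, instead of extracting it from a basis of a nullspace.

\begin{theorem}[\cite{KV26}]
  \label{thm:asym}
  Let \(\varepsilon > 0\).
  If a torus polynomial \(P\) of degree \(d < n\) \(\varepsilon\)-approximates \(\AND_n\), then \(d \geq \log(1/\varepsilon) - 2\).
\end{theorem}

\begin{proof}
  Each monomial of \(P\) omits one of the first \(d+1\) variables, so
  \[
    \sum_{a \in \{0,1\}^{d+1}} (-1)^{\abs{a}} P(a, 1, \ldots, 1) = 0.
  \]
  One term is within \(\varepsilon\) of a half-integer, and each of the others is within \(\varepsilon\) of an integer.
  Hence \(2^{d+1}\varepsilon \geq \frac12\).
\end{proof}

\section{Lower Bounds for the Symmetric Case}
\label{sec:symlb}

We now prove the main theorem, restated here.

\mainthm*

Define the \emph{signature} of a set \(A \subseteq [n]^*\) to be its list of power sums,
\[
  s(A) = \Bigl(\sum_{t \in A} t^0,\ \sum_{t \in A} t^1,\ \ldots,\ \sum_{t \in A} t^d\Bigr).
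\]

\begin{claim}
  \label{clm:inj}
  Under the hypothesis of Theorem~\ref{thm:main}, distinct subsets of \([n]^*\) have distinct signatures.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Each of the \(d+1\) entries of a signature is a non-negative integer that is at most \((n+1)n^d < (n+2)^{d+1}\).
  So there are at most \((n+2)^{(d+1)^2}\) signatures.
  The claim now gives \(2^{n+1} \leq (n+2)^{(d+1)^2}\), which rearranges to the stated bound.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:inj}]
  Let \(p\) be the univariate form of the approximation.
  Suppose that \(A \neq B\) and \(s(A) = s(B)\), and let \(m\) be the largest element lying in exactly one of \(A\) and \(B\).
  The polynomial \(p(t+n-m)\) is a linear combination of \(t^0, \ldots, t^d\), so it has the same sum over \(A\) as over \(B\).
  The terms with \(t > m\) cancel, leaving
  \begin{equation}
    \label{eq:key}
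    \sum_{t=0}^{m} \bigl(1_A(t) - 1_B(t)\bigr)\, p(t+n-m) = 0.
  \end{equation}
  The term with \(t = m\) is \(\pm p(n)\), which is within \(\varepsilon\) of a half-integer.
  Every other term is \(0\) or \(\pm p(i)\) with \(0 \leq i < n\), and so is within \(\varepsilon\) of an integer.
  Hence \(0\) is within \((n+1)\varepsilon < \frac12\) of a half-integer, which is impossible.
\end{proof}

Theorem~\ref{thm:kv} is now proved in full.
The rest of the section varies this argument in two ways.

\subsection{The Larger Error Case}

We bounded the total error in~\eqref{eq:key} by \((n+1)\varepsilon\).
For a typical set, the errors partly cancel, leaving \(O(\varepsilon\sqrt{n})\) for most values of \(m\).
We can therefore allow a larger \(\varepsilon\) if we record the few exceptional values of \(m\) along with the signature.
This way of counting is in the spirit of Beck's partial colouring method~\cite{Bec81}.

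\largethm*

\begin{proof}
  Let \(p\) be the univariate form.
  For \(i \in [n]^*\), write \(p(i) = Z(i) + \frac12 1_{\{n\}}(i) + e(i)\), with \(Z(i) \in \Z\) and \(\abs{e(i)} \leq \frac{1}{20\sqrt{n}}\).
  For \(A \subseteq [n]^*\) and \(m \in [n]^*\), put
  \[
    E_m(A) = \sum_{t=0}^{m} \bigl(1_A(t) - \tfrac12\bigr)\, e(t+n-m),
    \qquad
    F(A) = \bigl\{ m \in [n]^* : E_m(A) \notin \Z + [-\tfrac14, \tfrac14) \bigr\}.
  \]

  First, we show that the pair \((s(A), F(A))\) determines \(A\).
  Suppose that \(A \neq B\) and \(s(A) = s(B)\), and let \(m\) be the largest element lying in exactly one of the two sets.
  Identity~\eqref{eq:key} still holds, since its derivation did not involve the error.
  It shows that \(E_m(A) - E_m(B)\) is a half-integer.
  Thus \(m\) belongs to exactly one of \(F(A)\) and \(F(B)\).

  Next, we show that \(F(A)\) is usually small.
  For a uniformly random \(A\), the sum \(E_m(A)\) has mean \(0\) and variance at most \(\frac{n+1}{4 \cdot 400 n} \leq \frac{1}{800}\).
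  Since \(m \in F(A)\) requires \(\abs{E_m(A)} \geq \frac14\), Chebyshev's inequality gives \(\Pr[m \in F(A)] \leq \frac{1}{50}\).
  By Markov's inequality, at least \(2^n\) of the \(2^{n+1}\) sets \(A\) satisfy \(\abs{F(A)} \leq \frac{n+1}{25}\).

  The number of subsets of \([n]^*\) of size at most \(\frac{n+1}{25}\) is at most \(2^{h(1/25)(n+1)}\), where \(h\) is the binary entropy function, and \(h(1/25) < \frac14\).
  Counting pairs gives
  \[
    2^n \leq (n+2)^{(d+1)^2} \cdot 2^{(n+1)/4}.
  \]
  Hence \((d+1)^2 \log(n+2) \geq \frac{3n-1}{4} \geq \frac{n}{2}\).
\end{proof}

\begin{remark}
  By~\cite[Section 4]{BHLR19}, for every \(\varepsilon > 0\) some symmetric torus polynomial of degree \(\mathrm{polylog}(n/\varepsilon)/\varepsilon\) \(\varepsilon\)-approximates \(\AND_n\).
  So the lower bound of Theorem~\ref{thm:large} fails at error \(n^{-\alpha}\) for every fixed \(0 < \alpha < \frac12\) and large \(n\).
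\end{remark}

\subsection{Error-Degree Trade-off}

When the error is well below \(1/n\), we can afford to repeat elements, and so count multisets instead of sets.
For \(\maj\), this gives a larger degree bound.

\begin{theorem}
  \label{thm:tradeoff}
  Let \(n\) be large enough and \(0 < \varepsilon \leq \frac{1}{2n}\).
  If a symmetric torus polynomial of degree \(d\) \(\varepsilon\)-approximates \(\maj_n\), then
  \[
    d = \Omega\left(\min\left\{ n,\ \sqrt{\frac{n \log(1/(n\varepsilon))}{\log n}} \right\}\right).
  \]
\end{theorem}

\begin{proof}
  Let \(p\) be the univariate form, and put \(N = \floor{n/2}\), \(w = \ceil{n/2}\) and \(H = \floor{1/(n\varepsilon)} \geq 2\).
  The signature of a vector \(u = (u_0, \ldots, u_{N-1}) \in \{0, \ldots, H-1\}^N\) is the list of sums \(\sum_t u_t t^j\) for \(0 \leq j \leq d\).

  Suppose that two vectors \(u \neq v\) have the same signature.
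  Divide \(u - v\) by the greatest common divisor of its entries, and call the result \(\psi\).
  Some entry of \(\psi\) is odd, and we let \(m\) be the largest index of such an entry.
  Since \(\sum_t \psi_t t^j = 0\) for \(0 \leq j \leq d\), we have
  \[
    \sum_{t=0}^{N-1} \psi_t\, p(t+w-m) = 0.
  \]
  All the weights \(t+w-m\) lie in \([n]^*\), and \(\maj_n\) equals \(1\) exactly at those with \(t \geq m\).
  By the choice of \(m\), the sum \(\sum_{t \geq m} \psi_t\) is odd.
  Hence \(0\) is within \(\varepsilon \sum_t \abs{\psi_t} < \varepsilon N H \leq \frac12\) of a half-integer, which is impossible.

  So the \(H^N\) signatures are distinct.
  Their entries are non-negative integers smaller than \(Hn^{d+1}\), which gives \(H^N \leq (Hn^{d+1})^{d+1}\), or equivalently
  \[
    (N-d-1) \log H \leq (d+1)^2 \log n.
  \]
  Thus either \(d+1 \geq \frac{N}{2}\), or \((d+1)^2 \geq \frac{N \log H}{2 \log n}\).
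  The theorem follows because \(H^2 \geq H+1 > \frac{1}{n\varepsilon}\).
\end{proof}

\begin{remark}
  Fix \(r \geq 0\) and \(c > 0\), with \(c > 1\) if \(r = 0\).
  For errors at most \(2^{-c\log^{r+1} n}\), Theorem~\ref{thm:tradeoff} gives degree \(\Omega(\sqrt{n \log^r n})\), which is the trade-off in~\cite[Theorem 5.8]{KV26}.
  The constant \(c\) is left implicit there.
  For \(r = 0\), that proof also needs error below \(1/n\), because its bound on the \(\ell^1\)-norm of the witness is at least \(n\).
\end{remark}

\end{document}
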